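\documentclass[10pt,oneside]{amsart}
\usepackage[paper=a4paper,text={145mm,215mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{question}{Question}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\HH{\mathbb{H}}
\def\cT{\mathcal{T}}
\def\cC{\mathcal{C}}
\def\hgt{\operatorname{ht}}
\def\ncl#1{\langle\!\langle #1\rangle\!\rangle}
\def\gen#1{\langle #1\rangle}

\begin{document}

\title{Knot groups without pseudo-meridians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Many knot groups are known to have normal generators other than
  meridians.  Silver, Whitten, and Williams conjectured that the group
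  of every nontrivial knot has infinitely many of them, up to
  automorphism.  We disprove this by constructing infinitely many
  prime knots for which every normal generator of the knot group is a
  meridian.  Such knots realize all Seifert forms, and every knot
  group is a quotient of the group of one of them.
\end{abstract}

\maketitle

\section{Introduction}

Let $G(K)=\pi_1(S^3-K)$ be the group of a knot $K$ in~$S^3$.  An
element $w\in G(K)$ is a \emph{normal generator} if its normal closure
$\ncl w$ is the whole group.  The basic examples are the
\emph{meridians}, by which we mean all elements freely homotopic to a
meridian curve with either orientation.  Normal generators are closely
tied to epimorphisms of knot groups.  By a theorem of
Gonz\'alez-Acu\~na~\cite{GA} and Johnson~\cite{Joh}, they are exactly
the elements which occur as the image of a meridian under an
epimorphism from some knot group onto~$G(K)$.

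\subsection*{Pseudo-meridians}

Following Silver, Whitten, and Williams~\cite{SWW}, we call a normal
generator a \emph{pseudo-meridian} if no automorphism of $G(K)$ takes
it to a meridian.  Two pseudo-meridians are \emph{equivalent} if they
differ by an automorphism.  The first example was found by
Tsau~\cite{Tsa}.

\begin{conjecture}[{\cite[Conjecture~3.3]{SWW}}]
  If $K$ is nontrivial, then $G(K)$ has infinitely many equivalence
  classes of pseudo-meridians.
\end{conjecture}

A weaker form appears among the open problems of Aschenbrenner,
Friedl, and Wilton~\cite{AFW}.

\begin{question}
  Is there at least one pseudo-meridian for each nontrivial knot?
\end{question}

The known results all point to a positive answer.  The conjecture was
proved in~\cite{SWW} for torus knots, 2-bridge knots, hyperbolic knots
of unknotting number one, and certain satellite knots.
Dutra~\cite{Dut} proved it for cable knots and for knots whose
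exterior is a graph manifold, and showed that the property is
preserved by connected sum.  Cha and Suzuki~\cite{CS} gave explicit
non-meridional normal generators for twist knots.  Recently Ito,
Motegi, and Teragaito~\cite[Section~6]{IMT} gave further normal
generators for knot groups generated by a meridian and one other
element.  A metabelian group of a higher dimensional knot has only one
normal generator up to conjugation and
inversion~\cite[Section~14.7]{Hil}, but the group of a nontrivial
classical knot is never metabelian.

We show that the conjecture is false, and that the answer to the
weaker question is negative too.

\begin{theorem}\label{thm:main}
  Let $K'$ be any knot, and let $\Sigma$ be a Seifert surface for $K'$
  of positive genus.  Then there is a nontrivial prime knot $K$ with
  the following properties.
  \begin{enumerate}
  \item Every normal generator of $G(K)$ is a meridian.
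  \item $K$ has a Seifert surface with the same Seifert form
    as~$\Sigma$.
  \item There is an epimorphism $G(K)\to G(K')$ preserving the
    meridian and the longitude.
  \end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
  There are infinitely many genus one knots $K$ without
  pseudo-meridians.  Every epimorphism from a knot group onto the
  group of one of them sends meridians to meridians.
\end{corollary}

Our examples are satellite knots, and we do not decide the conjecture
for hyperbolic knots.

The plan of the proof is taken from Cha and Suzuki~\cite{CS}.  To find
knot groups related by an epimorphism but by no meridional one, they
realize a suitably chosen homomorphism by Johnson's band construction,
and then apply satellite constructions to the resulting seed knot.  We
use these two steps to eliminate normal generators.  In
Section~\ref{sec:seed}, Johnson's method produces a seed knot for
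which meridians are the only normal generators carried by a
neighborhood of a Seifert surface.  In Section~\ref{sec:trees}, we
derive an obstruction to normal generation from Klyachko's
work~\cite{Kly} on equations over groups.  In
Section~\ref{sec:satellite}, we perform four satellite constructions
on the seed knot, after which the obstruction forces every normal
generator into that neighborhood.  Appendix~\ref{sec:appendix}
contains three lemmas on surface groups and 3-manifold groups which
are needed to apply the obstruction.  We use Bass--Serre
theory~\cite{Ser} throughout.

\section{Construction of a seed knot}
\label{sec:seed}

In this section we re-embed a neighborhood of $\Sigma$ in $S^3$ in
such a way that the resulting knot group has a large supply of
quotients.

\subsection{The neighborhood of a Seifert surface}
\label{subsec:nbhd}

The following notation is fixed for the whole paper.  Let $V$ be a
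regular neighborhood of~$\Sigma$.  It is a handlebody of genus at
least two which contains $\partial\Sigma$ in its interior.  Put
$S=\partial V$ and $\pi=\pi_1(S)$.  A \emph{half} of an essential
separating simple closed curve $\gamma\subset S$ is any subgroup of
$\pi$ conjugate to the group of a component of $S-\gamma$.

Let $F=\pi_1(\Sigma)$, and let $\ell\in[F,F]$ be the boundary word.
Then
\[
  P:=\pi_1(V-\partial\Sigma)=\gen{F,m\mid [m,\ell]=1}
  =F*_{\gen\ell}\Z^2,
\]
where $m$ is a meridian.  Cutting the exterior of $\partial\Sigma$ in
$V$ along $\Sigma$ gives $S\times[0,1]$.  Thus $P$ is an HNN extension
of
\[
  \pi=F*_{\gen\ell}mFm^{-1},
\]
and the associated subgroups $F$ and $mFm^{-1}$ are halves of a curve
$\kappa\subset S$.  Let $U$ be the kernel of $\pi\to\pi_1(V)$.  It is
normally generated by the boundaries $u_1,\dots,u_p$ of a complete
system of disks of~$V$, and it contains $x^{-1}mxm^{-1}$ for all
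$x\in F$.

By an \emph{exterior} we mean the closure $X$ of the complement of an
embedded copy of $V$ in~$S^3$, together with the identification
$\partial X=S$.  Exteriors are irreducible.  The embedding carries
$\partial\Sigma$ to a knot~$K_X$, and $G(K_X)$ is the pushout of
$P\leftarrow\pi\to\pi_1(X)$.  Denote the original exterior by~$X'$, so
that $K_{X'}=K'$.  A homomorphism between the groups of two exteriors
is \emph{under $\pi$} if it commutes with the maps from~$\pi$.  We
write $\varphi$ for the linking number with the knot, so that
$\varphi(m)=1$ and $\varphi(F)=0$.

\begin{proposition}\label{prop:P}
  Let $w\in P$ and $\varphi(w)=1$.  If $m$ is central in $P/\ncl w$,
  then $w$ is conjugate to $m$ in~$P$.
\end{proposition}

\begin{proof}
  Let $\bar w\in F$ be obtained from $w$ by setting $m=1$.  We first
  show that $\bar w=1$.  If not, then $\bar w\in F_d-F_{d+1}$ for
  some~$d$, where $F_d$ is the lower central series.  Any
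  $y\in F_d/F_{d+2}$ commutes with $\ell$ in $F/F_{d+2}$, so
  $m\mapsto y$ extends the projection of $F$ to a homomorphism
  $\rho_y\colon P\to F/F_{d+2}$.  Since $y$ is central modulo
  $F_{d+1}$, we have $\rho_y(w)\equiv\bar wy$ modulo~$F_{d+1}$.  Hence
  $c=\rho_{\bar w^{-1}}(w)$ is central, and $\rho_y(w)=1$ for
  $y=\bar w^{-1}c^{-1}$.  This $y$ is not central, because the center
  of $F/F_{d+2}$ is $F_{d+1}/F_{d+2}$.  This contradicts the
  hypothesis.

  It follows that $w\in\ncl m$, and that $1=w=\bar wm=m$ in
  $P/\ncl w$.  So $\ncl w=\ncl m$.  Let $r_n\colon P\to F$ be the
  retraction with $r_n(m)=\ell^n$.  Magnus~\cite{Mag} proved that two
  elements of a free group with the same normal closure are conjugate
  up to inversion.  Therefore $r_n(w)$ is conjugate to $\ell^{\pm n}$
  for every~$n$.

  Suppose that $w$ is not conjugate into a factor of
  $F*_{\gen\ell}\Z^2$.  After conjugation,
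  $w=g_1m^{k_1}\cdots g_sm^{k_s}$ with $s\ge1$, $g_i\in F-\gen\ell$
  and $k_i\ne0$.  We use the big powers argument of
  Baumslag~\cite{Bau}.  Let $A$ be the axis of $\ell$ in a Cayley tree
  of~$F$.  Its stabilizer is $\gen\ell$, and distinct translates of
  $A$ have uniformly bounded overlap.  Consider the lines
  \[
    A_1=g_1A,\quad A_2=g_1\ell^{nk_1}g_2A,\quad\dots,\qquad
    A_{i+s}=r_n(w)A_i .
  \]
  Consecutive lines are distinct, and the distance between the
  projections of $A_{i-1}$ and $A_{i+1}$ to $A_i$ tends to infinity
  with~$n$.  So the axis of $r_n(w)$ shares with each $A_i$ a segment
  whose length tends to infinity.  This axis is a translate of~$A$.
  For large $n$ it must then equal both $A_1$ and~$A_2$, which is
  absurd.

  Thus $w$ is conjugate into a factor.  Since $\varphi(w)=1$, it is
  conjugate to $m\ell^j$ for some~$j$, and $\bar w=1$ gives $j=0$.
\end{proof}

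\subsection{A target group}

The next group is obtained by combining the mitosis of Baumslag, Dyer,
and Heller~\cite{BDH} with a version of the Adian--Rabin
construction~\cite{Rab}.

\begin{lemma}\label{lem:target}
  There are a finitely generated perfect group $\Gamma$ and a
  homomorphism $\iota\colon\pi\to\Gamma$ with the following
  properties.
  \begin{enumerate}
  \item $\iota(U)$ normally generates~$\Gamma$.
  \item $\iota_*[S]=0$ in $H_2(\Gamma;\Z)$.
  \item Every normal subgroup $N$ of $\pi$ with $U\not\subset N$ is
    the kernel of the composition of $\iota$ with some homomorphism
    defined on~$\Gamma$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a group $H$, let $M(H)$ be the HNN extension of $H\times H$ with
  two stable letters, which conjugate the first inclusion $i_1$ to the
  second inclusion $i_2$ and to the diagonal~$\Delta$.  Embed $H$ in
  $M(H)$ by~$i_1$.  This is functorial in~$H$.  The embedding is zero
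  on $H_1$, since $\Delta_*=i_{1*}+i_{2*}$ there.  Let
  $\xi\in H_2(M(H))$ come from $H_2(H)$.  The K\"unneth component of
  $\Delta_*\xi$ in $H_1(M(H))\otimes H_1(M(H))$ comes from
  $H_1(H)\otimes H_1(H)$, so it vanishes.  Thus
  $\Delta_*\xi=i_{1*}\xi+i_{2*}\xi$, and the image of $\xi$ in
  $H_2(M^2(H))$ equals twice itself.  Hence $H\to M^2(H)$ is zero
  on~$H_2$.

  Now let $H$ be a group with given generators $h_1,\dots,h_r$ and
  given elements $u_1,\dots,u_p$.  Let $\hat H$ be the free product of
  $H$ with the free group on $a,b,c$.  Write $y_1,\dots,y_k$ for the
  elements $a,b,h_1a,\dots,h_ra$, and put
  \begin{gather*}
    e=\Big[\prod_{i=1}^p a^iu_ia^{-i},\,b\Big],\qquad g_0=bcb^{-1},\\
    g_i=c^iy_ic^{-i}\quad(1\le i\le k),\qquad
    v_i=c^{k+1+i}\,e\,c^{-k-1-i}\quad(0\le i\le k).
  \end{gather*}
  Take a second copy $\hat H'$ of $\hat H$, and define
  \[
    R(H)=\gen{\hat H*\hat H'\mid g_i=v_i',\ v_i=g_i'\ \ (0\le i\le k)}.
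  \]
  The $g_i$ normally generate~$\hat H$.  So killing $e$ kills in turn
  the~$v_i$, the~$g_i'$, the group~$\hat H'$, the~$v_i'$, the~$g_i$,
  and~$\hat H$.  Hence $R(H)$ is perfect and is normally generated by
  the~$u_i$.  If some $u_i$ is nontrivial, then $e$ and the $y_i$ are
  elements of infinite order in $H*\gen{a,b}$.  The normal form in
  $(H*\gen{a,b})*\gen c$ then shows that $g_0,\dots,g_k,v_0,\dots,v_k$
  freely generate a free group.  In this case $R(H)$ is an amalgamated
  product, and $H$ embeds in it.

  Let $\Gamma=R(M^2(\pi))$, formed with any finite generating set and
  with the elements $u_i$ of Section~\ref{subsec:nbhd}.  We have shown
  (1) and~(2).  If $U\not\subset N$, then some $u_i$ survives
  in~$\pi/N$.  So $\pi/N$ embeds in $R(M^2(\pi/N))$, formed with the
  images of the same elements.  The natural map from $\Gamma$ to this
  group gives~(3).
\end{proof}

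\subsection{Johnson's method for handlebodies}

We realize $\iota$ geometrically by running bands along prescribed
words.  This adapts to handlebodies the method of Johnson~\cite{Joh}
and Johnson--Livingston~\cite{JL}.

\begin{lemma}\label{lem:realize}
  Let $\rho\colon\pi\to\Lambda$ be a homomorphism to a finitely
  generated group.  Suppose that $\rho(U)$ normally generates
  $\Lambda$ and that $\rho_*[S]=0$ in $H_2(\Lambda;\Z)$.  Then $\rho$
  extends to an epimorphism $\pi_1(X)\to\Lambda$ for some
  exterior~$X$.
\end{lemma}

\begin{proof}
  Oriented bordism agrees with homology in dimension two.  So $\rho$
  extends over the group of a compact connected oriented 3-manifold
  $Z$ with $\partial Z=S$.  After connected sums with $S^1\times S^2$,
  the extension is onto.  By the Lickorish--Wallace theorem, surgery
  on some link in $V\cup Z$ gives~$S^3$.  Isotope the link into the
  interior of~$Z$.

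  Push a curve $u_i$ slightly into~$Z$, and form its band sum with a
  component of the link, along a band in $Z$ which avoids the disk
  bounded by~$u_i$.  This does not change the isotopy class of the
  link in $V\cup Z$.  By the choice of the band, it multiplies the
  image of the component in $\Lambda$ by any desired conjugate of
  $\rho(u_i)^{\pm1}$.  After finitely many such moves, every component
  has trivial image.  Then the meridians and longitudes of the link
  all have trivial image, so we obtain an epimorphism onto $\Lambda$
  from the group of the manifold $X$ produced from $Z$ by the surgery.
  Finally, $V\cup X=S^3$.
\end{proof}

\begin{theorem}\label{thm:seed}
  There is an exterior $X_0$ with incompressible boundary which has
  the following properties.
  \begin{enumerate}
  \item There is an epimorphism $\pi_1(X_0)\to\pi_1(X')$ under~$\pi$.
  \item Let $X$ be an exterior with a homomorphism
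    $\pi_1(X)\to\pi_1(X_0)$ under~$\pi$.  Then every normal generator
    of $G(K_X)$ which lies in $P$ is a meridian.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Consider the diagonal map $\pi\to\pi_1(X')\times\Gamma$.  The class
  $[S]$ vanishes in each factor and $H_1(\Gamma)=0$, so it vanishes in
  the product.  The normal closure of the image of $U$ maps onto both
  factors; for the first this is because $V\cup X'=S^3$.  It therefore
  contains $1\times[\Gamma,\Gamma]=1\times\Gamma$, and is the whole
  product.  Let $X_0$ be given by Lemma~\ref{lem:realize}.  Then (1)
  holds, and $\partial X_0$ is incompressible by
  Lemma~\ref{lem:target}(3) with $N=1$.

  For (2), let $w\in P$ be a normal generator which is not a meridian.
  We may assume $\varphi(w)=1$.  Let $N$ be the kernel of
  $\pi\to P/\ncl w$.  By Proposition~\ref{prop:P}, some element
  $x^{-1}mxm^{-1}$ with $x\in F$ is not in~$N$.  So $U\not\subset N$,
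  and there is a homomorphism $\pi_1(X)\to\Gamma\to\Gamma_N$ whose
  restriction to $\pi$ has kernel~$N$.  We obtain a homomorphism
  \[
    G(K_X)\longrightarrow (P/\ncl w)*_{\pi/N}\Gamma_N
  \]
  which kills $w$ but not~$m$.  This is a contradiction.
\end{proof}

\section{Actions on trees and an obstruction to normal generation}
\label{sec:trees}

In this section we show that an element cannot be a normal generator
if its axis in a suitable tree both ascends and descends.

\subsection{Free pairs}

Let $H$ be a subgroup of a group~$G$.  An element $a\in G$ is
\emph{free relative to} $H$ if the homomorphism $H*\Z\to G$ sending
the generator of $\Z$ to $a$ is injective.

Let $p\ne q$ be points of a $G$-set~$\Omega$.  Let $\Theta(p,q)$ be
the graph with vertex set $\Omega$ and with one edge from $gp$ to $gq$
for each $g\in G$.  We call the pair $(p,q)$ \emph{free} if
$\Theta(p,q)$ is a forest, and we call $\Omega$ \emph{pairwise free}
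if all such pairs are free.  Since $G$ acts simply transitively on the
edges, Bass--Serre theory gives the following translation.
\begin{itemize}
\item If $q=ap$, the pair is free if and only if $a$ is free relative
  to the stabilizer~$G_p$.
\item If $q\notin Gp$, the pair is free if and only if $G_p*G_q\to G$
  is injective.
\end{itemize}

\begin{lemma}\label{lem:local}
  Let $G$ act on a tree, preserving the two classes of its
  bipartition.  Suppose that for each vertex $v$, the edges at $v$
  form a pairwise free $G_v$-set.  Then each class of vertices is a
  pairwise free $G$-set.
\end{lemma}

\begin{proof}
  Let $p,q$ be vertices at distance $2d>0$.  Let $c$ be the midpoint
  of $[p,q]$, and let $\varepsilon,\varepsilon'$ be the two edges of
  $[p,q]$ at~$c$, which we call central.  A cycle in $\Theta(p,q)$
  gives a closed path $\sigma_1\cdots\sigma_n$ in the tree.  Here
  $\sigma_i$ traverses $g_i[p,q]$ in one of the two directions, and
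  $g_i\ne g_{i+1}$, with indices modulo~$n$.  Put $c_i=g_ic$.

  The overlap of $\sigma_i$ and $\sigma_{i+1}$ has length at most~$d$.
  Indeed, otherwise $g_i^{-1}g_{i+1}$ preserves
  $\{\varepsilon,\varepsilon'\}$, which gives a cycle of length two in
  the forest $\Theta(\varepsilon,\varepsilon')$ associated with~$G_c$.
  If the overlap is less than~$d$, then $c_i\ne c_{i+1}$, and
  $[c_i,c_{i+1}]$ begins with the second central edge of $\sigma_i$
  and ends with the first central edge of~$\sigma_{i+1}$.  If the
  overlap equals~$d$, then $c_i=c_{i+1}$ and these two edges coincide.

  A run of consecutive segments with the same midpoint therefore
  defines a reduced path in a translate of
  $\Theta(\varepsilon,\varepsilon')$.  So the first and last central
  edges of the run are different.  In particular the $c_i$ are not all
  equal, and the nondegenerate segments $[c_i,c_{i+1}]$ form a closed
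  path without backtracking.  This is impossible in a tree.
\end{proof}

\subsection{The obstruction}

We use Klyachko's theorem~\cite{Kly} in the form given by Fenn and
Rourke.

\begin{theorem}[{\cite[Theorem~4.1]{FR}}]\label{thm:FR}
  Let $\theta\colon H\to H'$ be an isomorphism between subgroups of a
  group~$\Lambda$.  Let $a_0,\dots,a_r\in\Lambda$ each be free
  relative to~$H$, let $b_0,\dots,b_r\in\Lambda$ each be free relative
  to~$H'$, and let $c\in\Lambda$, where $r\ge0$.  Then $\Lambda$
  embeds in
  \[
    \big\langle \Lambda,t \bigm| t^{-1}ht=\theta(h)\ (h\in H),\ \
    (b_0t^{-1}a_0t)\cdots(b_rt^{-1}a_rt)\,ct=1\big\rangle .
  \]
\end{theorem}

Let $\eta\colon G\to\Z$ be a homomorphism.  An \emph{$\eta$-graded
tree} is a $G$-tree with an integer valued function $\hgt$ on its
vertices, such that adjacent vertices differ in height by one and
$\hgt(gv)=\hgt(v)+\eta(g)$.  We call it \emph{admissible} if at each
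vertex $v$, the ascending edges form a pairwise free $G_v$-set, and so
do the descending edges.  No condition is imposed on a pair consisting
of an ascending and a descending edge.

\begin{theorem}\label{thm:obstruction}
  Let $\cT$ be an admissible $\eta$-graded tree for~$G$.  If $w\in G$
  satisfies $\eta(w)=1$ and has translation length $n>1$, then every
  vertex stabilizer embeds in $G/\ncl w$.
\end{theorem}

For the tree of a single HNN extension this is due to
Chen~\cite{Chen}.  We need several orbits of edges.  The induction
below is a tree version of the Magnus derivative of Clifford and
Goldstein~\cite{CG}.

\begin{proof}
  We use induction on~$n$.  Call a vertex of the axis of $w$
  \emph{straight} if it is neither a local maximum nor a local minimum
  of the height along the axis.  Let $n'$ be the number of straight
  vertices in a period.  Since $\eta(w)=1<n$, we have $1\le n'<n$.

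  \smallskip\emph{Case 1: $n'>1$.}  Define a graph $\cT'$ as follows.
  Its vertices of height $j$ are the pairs $(j,\cC)$, where $\cC$ is a
  component of the subforest of $\cT$ spanned by the vertices of
  heights $j$ and $j+1$.  Its edges are the vertices of~$\cT$: a
  vertex $v$ of height $j$ joins the two pairs $(j-1,\cC)$ and
  $(j,\cC')$ with $v\in\cC\cap\cC'$.  The subtrees $\cC$ partition the
  edges of~$\cT$, so $\cT'$ is a tree.  It is $\eta$-graded.

  The ascending and descending edges at $(j,\cC)$ are the two classes
  of vertices of~$\cC$.  For $v\in\cC$, the group $G_v$ stabilizes
  $(j,\cC)$, and the edges of $\cC$ at $v$ are either the ascending or
  the descending edges of $\cT$ at~$v$.  So $\cT'$ is admissible, by
  Lemma~\ref{lem:local} applied to~$\cC$.

  Between consecutive straight vertices, the axis of $w$ stays in a
  single~$\cC$.  Hence the straight vertices are the edges of a
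  $w$-invariant line in~$\cT'$, and $w$ has translation length $n'$
  there.  Each vertex stabilizer of $\cT$ lies in a vertex stabilizer
  of~$\cT'$, so the inductive hypothesis gives the conclusion.

  \smallskip\emph{Case 2: $n'=1$.}  Orient the edges of the quotient
  graph of groups upward.  Its path group, which contains~$G$, is
  generated by the vertex groups $G_v$ and letters~$t_e$.  The
  relations are $t_e^{-1}ht_e=\theta_e(h)$ for $h\in C_e$, where $C_e$
  is the edge group inside the group $G_{o(e)}$ of the initial vertex.
  Introduce new letters $x_e,y_e$, and let $\Lambda$ be the free
  product of the $G_v$ and the free group on these letters.  It has
  subgroups
  \[
    H=\mathop{*}_e x_e^{-1}C_ex_e,\qquad
    H'=\mathop{*}_e y_e^{-1}\theta_e(C_e)y_e,
  \]
  and the $\theta_e$ induce an isomorphism $\theta\colon H\to H'$.
  The rule $t_e\mapsto x_ety_e^{-1}$ defines a homomorphism from the
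  path group to the HNN extension
  $\gen{\Lambda,t\mid t^{-1}ht=\theta(h)}$ which is the identity on
  each~$G_v$.

  Starting at the straight vertex, a period of the axis goes up, down,
  up, \dots, down, up.  So the image of $w$ is conjugate to a word of
  the form in Theorem~\ref{thm:FR}, where the $a_i$ come from the
  local minima and the $b_i$ from the local maxima.  It remains to
  check relative freeness.  By symmetry we consider only a minimum.
  It is a subword $t_e^{-1}gt_f$ with $o(e)=o(f)=v$ and $g\in G_v$,
  and it contributes $a=x_e^{-1}gx_f$.

  If $e=f$, then $g$ is free relative to $C_e$ by admissibility.  The
  groups $x_d^{-1}G_{o(d)}x_d$ generate their free product
  in~$\Lambda$, so $a$ is free relative to~$H$.  If $e\ne f$, then
  $C_e$ and $gC_fg^{-1}$ generate their free product in~$G_v$.  We may
  replace the free generator $x_f$ of $\Lambda$ by~$a$.  Thus $\gen a$
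  and the groups $x_d^{-1}G_{o(d)}x_d$ with $d\ne f$ generate their
  free product.  Since
  \[
    x_f^{-1}C_fx_f=a^{-1}\,x_e^{-1}(gC_fg^{-1})x_e\,a,
  \]
  it follows again that $a$ is free relative to~$H$.
\end{proof}

\section{Satellite construction and normal generators}
\label{sec:satellite}

In this section we modify the exterior $X_0$ so that
Theorem~\ref{thm:obstruction} becomes applicable, while
Theorem~\ref{thm:seed}(2) remains in force.

\subsection{Satellite construction along a reducing curve}

A \emph{reducing curve} is an essential separating curve on $S$ which
bounds a disk in~$V$.  Two essential separating curves are
\emph{remote} if each half of the first and each half of the second
generate their free product in~$\pi$.  In particular such halves
intersect trivially.

Fix a hyperbolic knot $J$ whose rational Alexander module is not
cyclic, for instance $8_{18}$.  Let $E_J$ be its exterior and put
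$B=G(J)$.

Let $X$ be an exterior with incompressible boundary, and let $\gamma$
be a reducing curve.  Push $\gamma$ into a collar of $\partial X$ and
remove an open tubular neighborhood of it.  Call the
result~$X^\gamma$.  The new boundary torus has group
$T=\gen{\gamma,z}$, where $\gamma$ has the surface framing and $z$ is
the meridian of the removed curve.  Let $X(\gamma)=X^\gamma\cup E_J$,
where $\gamma$ is glued to the meridian of $J$ and $z$ to its
longitude.  Since $\gamma$ bounds a disk in~$V$, this is a satellite
construction along an unknotted circle, and $X(\gamma)$ is again an
exterior.

Write $Q=\pi_1(X)$, $W=\pi_1(X^\gamma)$ and $Q'=\pi_1(X(\gamma))$.
Write $\pi=\Pi_1*_{\gen\gamma}\Pi_2$ for the boundary subgroup of~$Q$.
The boundary subgroup of $Q'$ is
\[
  \pi'=\Pi_1*_{\gen\gamma}z\Pi_2z^{-1}.
\]
The groups of the drilled collar, before and after $E_J$ is glued in,
are
\[
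  L=\pi*_{\gen\gamma}T=\pi'*_{\gen\gamma}T,\qquad
  L^+=\pi*_{\gen\gamma}B=\pi'*_{\gen\gamma}B .
\]
Consequently
\[
  W=L*_\pi Q=Q*_{\gen\gamma}T,\qquad
  Q'=L^+*_\pi Q=Q*_{\gen\gamma}B=W*_TB .
\]
In particular $\partial X(\gamma)$ is incompressible.  Abelianizing
$B$ gives an epimorphism $Q'\to Q$ which kills $z$ and identifies
$\pi'$ with~$\pi$.  It is an epimorphism under~$\pi$, and it induces
the usual epimorphism of a satellite construction, as
in~\cite[Section~4]{CS}.

A cyclically reduced word of length at least two in the splitting of
$\pi'$ becomes a cyclically reduced word of length at least four in
$\pi*_{\gen\gamma}B$.  Together with the symmetric statement, this
gives the following.
\begin{itemize}
\item[$(*)$] If $h'\in\pi'$ and $h\in\pi$ are conjugate in~$L^+$, then
  $h'$ and $h$ lie in halves of~$\gamma$, in $\pi'$ and $\pi$
  respectively.
\end{itemize}

We call a nontrivial $h\in\pi$ \emph{annular} for $X$ if
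$h\in g\pi g^{-1}$ for some $g\in Q-\pi$.  We say that $X$ is
\emph{adapted} to $\gamma$ if no annular element lies in a half
of~$\gamma$.  In this case $\gen\gamma$ is malnormal in~$Q$, since it
is malnormal in~$\pi$.  A nontrivial power of $\gamma$ then fixes only
one $B$-vertex in the tree of $Q*_{\gen\gamma}B$.  Its centralizer in
$Q'$ therefore lies in~$B$, and equals $T$ because $J$ is hyperbolic.

A subgroup $H\le G$ is \emph{root-closed} if $g^j\in H$ with $j\ne0$
implies $g\in H$.

\begin{lemma}\label{lem:adapted}
  The exterior $X(\gamma)$ is adapted to every reducing curve remote
  from~$\gamma$.  If $X$ is adapted to~$\gamma$, then $\pi'$ is
  root-closed in~$Q'$.
\end{lemma}

\begin{proof}
  Let $1\ne h'\in\pi'\cap g\pi'g^{-1}$ with $g\in Q'-\pi'$.  If
  $g\in L^+$, then $h'$ fixes an edge at the vertex $\pi'$ in the tree
  of $\pi'*_{\gen\gamma}B$, so it is conjugate in $\pi'$ to a power
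  of~$\gamma$.  If $g\notin L^+$, then $h'$ fixes the path from $L^+$
  to $gL^+$ in the tree of $L^+*_\pi Q$.  The first two edges of this
  path show that $h'$ is conjugate in $L^+$ to an element $h\in\pi$
  which is annular for~$X$.  By~$(*)$, both $h'$ and $h$ lie in halves
  of~$\gamma$.  So in either case $h'$ lies in a half of~$\gamma$,
  which proves the first assertion.

  If $X$ is adapted to~$\gamma$, the second case cannot occur.
  Suppose that $g\notin\pi'$ and $g^j\in\pi'$ with $j\ne0$.  As $Q'$
  is torsion-free, $g^j$ is annular.  After conjugating in $\pi'$ we
  may thus assume that it is a nontrivial power of~$\gamma$.  Then $g$
  lies in its centralizer~$T$, and so $g\in\gen\gamma\subset\pi'$.
  This is a contradiction.
\end{proof}

\subsection{Free pairs after a satellite construction}

The following result supplies the admissible trees.

\begin{proposition}\label{prop:free}
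  Suppose that $X$ is adapted to $\gamma$ and that $\pi$ is
  root-closed in~$Q$.  Let $C\le\pi'$ be a half of a curve remote
  from~$\gamma$.  Then the following hold.
  \begin{enumerate}
  \item The $W$-set $W/C\sqcup W/T$ is pairwise free.
  \item The $Q'$-set $Q'/C$ is pairwise free.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The manifold $X^\gamma$ is irreducible, and $\gamma$ has centralizer
  $T$ in~$W$.  So $W/T$ is pairwise free by Lemma~\ref{lem:tori}(2).
  For (1) it remains to prove two statements.
  \begin{itemize}
  \item[(a)] For $a\in W$, the groups $C$ and $aTa^{-1}$ generate
    their free product.
  \item[(b)] Every $a\in W-C$ is free relative to~$C$.
  \end{itemize}

  \emph{Suppose first that $a\in L$.}  Let $r_n\colon L\to\pi'$ be the
  retraction with $r_n(z)=\gamma^n$.  By remoteness, $C$ contains no
  $\pi'$-conjugate of a nontrivial power of~$\gamma$.  So
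  $\delta_n=r_n(a\gamma a^{-1})$ is free relative to~$C$, by
  Lemma~\ref{lem:half}.  For large~$n$, the map $r_n$ takes a given
  nonempty reduced word in $C$ and $aTa^{-1}$ to a nonempty reduced
  word in $C$ and $\gen{\delta_n}$.  This proves~(a).

  For (b) it suffices, by Lemma~\ref{lem:half}, to find $n$ with
  $r_n(a)\notin C$.  This is clear if $a\in\pi'$.  Otherwise write
  $a=p_0z^{k_1}p_1\cdots z^{k_s}p_s$, where $s\ge1$, $k_i\ne0$,
  $p_i\in\pi'$, and $p_1,\dots,p_{s-1}\notin\gen\gamma$.  Let $\pi'$
  act on $\HH^2$ as a cocompact Fuchsian group, and fix $o\in\HH^2$.
  Each of $p_1,\dots,p_{s-1}$ moves the fixed point pair of $\gamma$
  off itself.  By north--south dynamics, $r_n(a)o$ converges as
  $n\to\infty$ to a fixed point of $p_0\gamma p_0^{-1}$.  This point
  is not in the limit set of~$C$, because $C$ is convex cocompact and
  contains no nontrivial power of $p_0\gamma p_0^{-1}$.  Hence
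  $r_n(a)\notin C$ for large~$n$.

  \smallskip\emph{Suppose now that $a\notin L$.}  Let $v$ be the
  vertex with stabilizer $L$ in the tree of $W=L*_\pi Q$, so that
  $av\ne v$.  We make three observations.
  \begin{itemize}
  \item[(i)] $C$ acts freely on the edges at~$v$.  This follows from
    $(*)$ and remoteness.
  \item[(ii)] A nontrivial element of $T$ fixes no translate of $v$
    other than~$v$.  Otherwise it is conjugate in $L$ to an annular
    element $h\in\pi$.  The retraction $L\to\pi$ which kills $z$ shows
    that $h$ is conjugate in $\pi$ to a power of~$\gamma$.  This is
    impossible since $X$ is adapted to~$\gamma$.
  \item[(iii)] An element of $W$ has the same fixed set as each of its
    nontrivial powers.  This holds for any action without inversions
    in which edge groups are root-closed in the adjacent vertex
    groups.  Applied to $L=\pi*_{\gen\gamma}T$, this principle shows
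    that $\pi$ is root-closed in~$L$.  Since $\pi$ is also root-closed
    in~$Q$, it applies to $L*_\pi Q$.
  \end{itemize}

  Let $D\le W$ be an infinite subgroup which fixes a vertex $v'\ne v$,
  and whose nontrivial elements all move~$v$.  Let $\mathcal B$ be the
  component of the complement of $v$ which contains~$v'$.  By~(i),
  nontrivial elements of $C$ send $\mathcal B$ into its complement.
  Nontrivial elements of $D$ send that complement into~$\mathcal B$.
  So $C$ and $D$ generate their free product, by the ping-pong lemma.
  By (ii) we may take $D=aTa^{-1}$, which proves~(a).  If $ac$ fixes a
  point for some $c\in C$, then by (iii) we may take $D=\gen{ac}$,
  which proves (b) in this case.

  Assume then that no element of $aC$ fixes a point.  A cycle in
  $\Theta(C,aC)$ gives a closed path made of translates of $[v,av]$.
  Translate a junction of this path to the coset~$C$.  Each of the two
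  segments meeting there has the form $c[v,av]$ or $c[v,a^{-1}v]$ with
  $c\in C$.  If they have the same form, they share no edge, by~(i).
  If $c_1[v,av]$ and $c_2[v,a^{-1}v]$ overlap in at least half of
  their length, then $ac_2^{-1}c_1$ fixes the midpoint of $[v,av]$,
  contrary to our assumption.  So every junction cancels less than
  half of each segment, and the path cannot be closed.  This completes
  the proof of (b) and of~(1).

  For (2), take the tree of $Q'=W*_TB$, and for each coset $gC$ attach
  a leaf to the vertex~$gW$.  The edges at the vertex $W$ form the set
  $W/C\sqcup W/T$, and those at the vertex $B$ form the set $B/T$.
  These are pairwise free by (1) and Lemma~\ref{lem:tori}(1).  The
  leaves all lie in one class of the bipartition, so
  Lemma~\ref{lem:local} applies.
\end{proof}

\subsection{Knots without pseudo-meridians}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
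  By Lemma~\ref{lem:remote}, there are a reducing curve $\alpha$
  remote from $\kappa$ and a reducing curve $\beta$ remote
  from~$\alpha$.  Starting with the exterior of
  Theorem~\ref{thm:seed}, put
  \[
    X_1=X_0(\beta),\quad X_2=X_1(\alpha),\quad X_3=X_2(\beta),\quad
    X_4=X_3(\alpha),\qquad K=K_{X_4}.
  \]
  By Lemma~\ref{lem:adapted}, $X_1$ and $X_3$ are adapted to~$\alpha$,
  $X_2$ is adapted to~$\beta$, and the boundary subgroups of $X_2$ and
  $X_3$ are root-closed.  From now on $W=\pi_1(X_3^\alpha)$, and
  $T=\gen{\alpha,z}$ and $B$ refer to the last satellite construction.
  Proposition~\ref{prop:free}, applied to $(X_3,\alpha)$ and to
  $(X_2,\beta)$, gives the following.
  \begin{itemize}
  \item[(A)] $W/C\sqcup W/T$ is pairwise free for each half $C$
    of~$\kappa$.
  \item[(B)] $\pi_1(X_3)/C$ is pairwise free for each half $C$
    of~$\alpha$.
  \end{itemize}
  Let $A$ be the group of the link $K_{X_3}\cup\alpha$.  Then
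  $P\le A$ and $G(K)=A*_TB$.  Let $w$ be a normal generator of~$G(K)$.
  Replacing it by its inverse if necessary, we have $\varphi(w)=1$.

  \smallskip\emph{Step 1: $w$ is conjugate into~$A$.}  Cut the
  exterior of $K$ along $\Sigma$ and the torus~$\partial E_J$.  This
  gives a graph of groups with vertex groups $W$ and~$B$, a loop
  at~$W$, and one edge with group~$T$.  Orient the loop in the
  direction of~$m$, and the other edge from $W$ to~$B$.  These
  orientations make the Bass--Serre tree $\varphi$-graded.  At the
  vertex $W$, the ascending edges form the set $W/C\sqcup W/T$ and the
  descending edges form $W/C'$, where $C$ and $C'$ are halves
  of~$\kappa$.  At the vertex $B$ all edges descend, and they form the
  set~$B/T$.  So the tree is admissible by (A) and
  Lemma~\ref{lem:tori}(1).  By Theorem~\ref{thm:obstruction}, $w$ has
  translation length one.  Its axis therefore projects to the loop,
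  and we may assume that $w\in A$.

  \smallskip\emph{Step 2: $w$ is conjugate into~$P$.}  The link
  component $\alpha$ lies on a parallel copy of~$S$.  This copy meets
  the link exterior in two surfaces $S_+$ and~$S_-$.  Cut the link
  exterior along $\Sigma$, $S_+$ and~$S_-$.  This expresses $A$ as a
  graph of groups with vertex groups $\pi$ and $\pi_1(X_3)$.  There is
  a loop at~$\pi$, attached along halves of~$\kappa$, and there are
  two edges joining the vertices, whose groups are halves of~$\alpha$.

  Orient one of these two edges away from $\pi$ and the other
  toward~$\pi$.  A closed path crosses both the same algebraic number
  of times, and this number defines a homomorphism
  $\psi\colon A\to\Z$.  We have $\psi(\alpha)=0$, $\psi(z)=\pm1$ and
  $\varphi(T)=0$.  Put $k=\psi(w)$ and
  \[
    \eta=(1-2k)\varphi+2\psi ,
  \]
  so that $\eta(w)=1$.  Subdivide the loop into $|1-2k|\ge1$ edges,
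  and orient them along or against $m$ according to the sign of
  $1-2k$.  The Bass--Serre tree is now $\eta$-graded.

  This tree is admissible.  At the vertex $\pi$, the ascending edges
  form a set $\pi/C\sqcup\pi/C'$ with $C$ a half of $\kappa$ and $C'$
  a half of~$\alpha$, and so do the descending edges.  Such a set is
  pairwise free by Lemma~\ref{lem:half} and remoteness.  At the vertex
  $\pi_1(X_3)$ we use~(B).  A subdivision vertex has only one edge of
  each kind.

  Suppose that the axis of $w$ does not project into the loop.  Then
  its projection enters and leaves the vertex $\pi_1(X_3)$, so the
  translation length is at least two.  By
  Theorem~\ref{thm:obstruction}, $\alpha$ has infinite order in
  $\bar A=A/\ncl w$.  The homomorphism $\psi-k\varphi$ descends
  to~$\bar A$, vanishes on~$\alpha$, and is nonzero on~$z$.  So $T$
  embeds in~$\bar A$, and
  \[
    G(K)/\ncl w=\bar A*_TB\ne1 .
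  \]
  This contradiction shows that the axis projects into the loop.  That
  is, $w$ is conjugate into~$P$.

  \smallskip\emph{Step 3: conclusion.}  The four satellite
  constructions give an epimorphism $\pi_1(X_4)\to\pi_1(X_0)$
  under~$\pi$.  So $w$ is a meridian by Theorem~\ref{thm:seed}(2).
  This proves~(1).

  By Theorem~\ref{thm:seed}(1) there is an epimorphism
  $\pi_1(X_4)\to\pi_1(X')$ under~$\pi$.  Together with the identity
  of~$P$, it gives the epimorphism in~(3).  It also induces an
  isomorphism $H_1(X_4)\to H_1(X')$, as both groups are freely
  generated by the~$u_i$.  Hence a curve on $S$ is homologous to the
  same combination of the $u_i$ in both exteriors, and has the same
  linking numbers with curves on~$\Sigma$.  This proves~(2).

  The knot $K$ is nontrivial because $\pi$ embeds in its group.  In
  the tree dual to~$\Sigma$, the element $m$ has translation length
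  one.  An element commuting with $m$ is therefore a power of $m$
  times an element which fixes the axis of $m$ pointwise.  The latter
  lies in $F\cap mFm^{-1}=\gen\ell$, so the centralizer of $m$ is
  abelian.  The meridian of a composite knot has nonabelian
  centralizer, so $K$ is prime.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  Apply Theorem~\ref{thm:main} to the genus one Seifert surfaces of
  the twist knots.  These have infinitely many different Alexander
  polynomials, so we obtain infinitely many different knots~$K$.  An
  epimorphism sends a normal generator to a normal generator, which
  gives the second assertion.
\end{proof}

\appendix

\section{Free pairs in surface groups and 3-manifold groups}
\label{sec:appendix}

\subsection{Halves of separating curves}

\begin{lemma}\label{lem:half}
  If $C\le\pi$ is a half of a curve, then every $a\in\pi-C$ is free
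  relative to~$C$.
\end{lemma}

\begin{proof}
  Let $C$ have rank~$2h$.  Then $S$ has genus greater than~$h$, so the
  group $H=\gen{C,a}$ has too few generators to be of finite index.
  The corresponding cover of $S$ is noncompact, and the subsurface
  carrying $C$ lifts to it homeomorphically.  This subsurface has one
  boundary circle.  Its complement in the cover is thus a connected
  noncompact surface, in whose group that circle is part of a free
  basis.  So $C$ is a proper free factor of the free group~$H$, and
  $H$ has rank exactly $2h+1$.  Finitely generated free groups are
  Hopfian, so $C*\Z\to H$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:remote}
  For every essential separating curve $\delta\subset S$ there is a
  reducing curve remote from~$\delta$.
\end{lemma}

\begin{proof}
  Choose a reducing curve~$\gamma$.  By Fathi and
  Laudenbach~\cite{FL}, there is a pseudo-Anosov homeomorphism $f$ of
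  $S$ which extends over~$V$.  We show that the reducing curve
  $f^n(\gamma)$ is remote from $\delta$ for large~$n$.

  By Thurston's theorem~\cite{Ota}, the mapping torus of $f$ is
  hyperbolic.  So $\pi\rtimes\gen t$ acts cocompactly on~$\HH^3$, and
  there is $\epsilon>0$ such that every nontrivial element moves every
  point by at least~$\epsilon$.  By Scott and Swarup~\cite{SS},
  finitely generated subgroups of infinite index in the fiber group
  $\pi$ are convex cocompact.  Fix halves $C$ of $\delta$ and $C'$
  of~$\gamma$, and let $Y,Y'$ be the convex hulls of their limit sets.
  Up to conjugacy there are only four such choices.  It therefore
  suffices to show that for large $n$ and all $a\in\pi$, the groups
  $C$ and $at^nC't^{-n}a^{-1}$ generate their free product.

  The fibration lifts to a Lipschitz function $\HH^3\to\mathbb R$
  which is $\pi$-invariant and is increased by one by~$t$.  It is
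  bounded on $Y$ and on~$Y'$.  So the distance $d$ between $Y$ and
  $at^nY'$ tends to infinity with~$n$, uniformly in~$a$.  The
  perpendicular bisector of the shortest segment between these sets
  bounds half-spaces $O\supset Y$ and $O'\supset at^nY'$.  The convex
  set $O'$ has distance $d/2$ from~$Y$.  For large $d$, its nearest
  point projection to $Y$ therefore has diameter less than~$\epsilon$.
  This projection is $C$-equivariant, so every nontrivial element of
  $C$ moves $O'$ off itself.  The same holds for $O$ and the other
  group, and the ping-pong lemma applies.
\end{proof}

\subsection{Boundary tori}

\begin{lemma}\label{lem:tori}
  Let $M$ be a compact orientable irreducible 3-manifold, and let
  $T\le\pi_1(M)$ be the group of an incompressible boundary torus.
  Then $\pi_1(M)/T$ is pairwise free in each of the following cases.
  \begin{enumerate}
  \item $M$ is the exterior of a hyperbolic knot whose rational
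    Alexander module is not cyclic.
  \item Some $\gamma\in T$ has centralizer $T$ and is freely homotopic
    to a simple closed curve in another component of~$\partial M$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $a\notin T$ and $H=\gen{T,a}$.  The torus lifts homeomorphically
  to the cover $M_H$.  In case (2) the homotopy lifts too, and gives a
  simple closed curve in another component of $\partial M_H$.  By
  McCullough's theorem~\cite{McC}, a compact core of $M_H$ can be
  chosen to meet $\partial M_H$ in any given compact subsurface.
  Choose a core $N$ whose boundary contains the lifted torus and, in
  case~(2), the lifted curve.  As $M_H$ is irreducible, we may add
  balls to make $N$ irreducible.  Then $N$ is aspherical,
  $\pi_1(N)=H$, and $\chi(N)\le0$.

  We claim that $\chi(N)<0$.  Otherwise $\partial N$ consists of tori,
  which are incompressible since $H$ is not cyclic.  In case (1), $H$
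  is nonabelian and all ends of $\HH^3/H$ are cusps, so $H$ has finite
  index.  The longitude lies in the second derived subgroup.  Modulo
  this subgroup, $H$ is thus generated by the meridian and one element
  of the Alexander module.  That element generates a submodule of
  finite index, contrary to the hypothesis.  In case (2), the lifted
  curve lies on a second boundary torus of~$N$.  The group of this
  torus, suitably based, centralizes $\gamma$ and so lies in~$T$.  If
  one incompressible boundary component of a compact orientable
  irreducible 3-manifold is homotopic into another, the manifold is a
  product~\cite[Lemma~5.1]{Wal}.  Hence $H=T$, which is false.  This
  proves the claim.

  Thus $\partial N$ has a component besides the lifted torus, and the
  class of the torus is nonzero in $H_2(N;\Q)$.  We now have
  $b_2(N)\ge1$, $b_1(N)\le3$ and $1-b_1(N)+b_2(N)\le-1$.  Therefore
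  $b_1(N)=3$ and $b_2(N)=1$.  So the epimorphism $T*\Z\to H$ is
  bijective on $H_1(-;\Q)$ and surjective on $H_2(-;\Q)$.  By
  Stallings' theorem~\cite[Theorem~7.3]{Sta}, such a homomorphism
  induces rational isomorphisms on all successive quotients of the
  lower central series.  The right-angled Artin group $\Z^2*\Z$ is
  residually nilpotent, and its successive lower central quotients are
  torsion-free~\cite{DK}.  Hence $T*\Z\to H$ is injective.
\end{proof}

\end{document}
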